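\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\life}{\operatorname{life}}
\newcommand{\cred}{\operatorname{cr}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{$(1+\eps)$-Approximation of Arboricity\\ with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

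\begin{abstract}
For every fixed $\eps>0$, we show how to estimate the arboricity $\lambda$ of an $n$-vertex graph within a factor $1+\eps$ using $O(n/\lambda)$ adjacency-list queries. This number of queries is optimal. The best previous result, due to Dai, Ghaffari, and Portmann, was an approximation within a large constant factor using $\tilde O(n/\lambda)$ queries, and they left the best achievable factor open. Our algorithm estimates the maximum subgraph density within a factor $1+\eps$, and for this task its running time is also $O(n/\lambda)$.

The difficulty is that an accurate test of a vertex needs many recursive samples, and this overhead compounds over logarithmically many levels. We replace long stretches of levels by random walks. The walks use edge weights that are learned by multiplicative updates over a constant number of epochs. The updates switch off the edges that lead a walk out of a dense subgraph, while the edges inside it keep nearly their full value.
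\end{abstract}

\section{Introduction and Related Work}
We study how accurately the sparsity of a graph can be estimated in sublinear time. Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\ge1$ edges, and $E(S)$ is the set of edges inside $S\subseteq V$. The \emph{arboricity} $\lambda=\lambda(G)$ is the least number of forests that cover $E$. The \emph{maximum subgraph density} is $\rho=\rho(G)=\max_{S\ne\emptyset}|E(S)|/|S|$. Nash-Williams~\cite{NW} proved that $\lambda=\max_{|S|\ge2}\lceil |E(S)|/(|S|-1)\rceil$. Since $|E(S)|\le\binom{|S|}2$, this gives
\begin{equation}\label{eq:arb}
1/2\le\rho\le\lambda\le\rho+3/2 .
\end{equation}

\paragraph{Computing the arboricity} With access to the whole graph, $\lambda$ can be found exactly in polynomial time~\cite{Gabow}. The density can be approximated within $1+\eps$ in time $O_\eps(n+m)$~\cite{GT}, and in time $\tilde O_\eps(n)$ by sampling edges~\cite{MTVV}. We are interested in algorithms that make far fewer than $n$ queries when $\lambda$ is large.

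\subsection{Setup}
\paragraph{Model} We use the incidence-list model. The algorithm knows $V=\{1,\dots,n\}$. A query returns either the degree of a given vertex or a given entry of its neighbor list. For running times, we charge unit cost for arithmetic on reals, logarithms and exponentials, and uniform random draws.

\paragraph{How many queries are needed} A hidden clique shows that any constant approximation needs $\Omega(n/\lambda)$ queries~\cite{BHNT,EMR}. The same example gives the dependence on the failure probability $\beta\le1/4$. Let $G_0$ have a single edge, and let $G_1$ add a clique on $2\lambda$ random other vertices, where $3\le\lambda\le n/16$. On $G_0$, with probability at least $3/4$, an algorithm whose estimate lies in $[\lambda(G)/2,\lambda(G)]$ does not output a value above $1$. If $q\le n/4$, its first $q$ queries miss the clique with probability at least $(1-4\lambda/n)^q$. To succeed on $G_1$ within $q$ queries, it therefore needs $\beta\ge\frac34(1-4\lambda/n)^q$. Hence $q=\Omega(\min\{n,(n/\lambda)\log(1/\beta)\})$.

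\subsection{Previous algorithms, and our result}
Eden, Mossel, and Ron~\cite{EMR} obtained an $O(\log^2n)$-approximation with $\tilde O(n/\lambda)$ queries. Dai, Ghaffari, and Portmann~\cite{DGP} reduced the factor to a constant, using a test that separates arboricity at most $\tau$ from arboricity above $120\tau$. They left the best constant open, and they expected that even getting close to $2$ might need new ideas. We know of no later improvement.

\paragraph{Our result} Every constant above $1$ is achievable, with no logarithmic overhead.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a constant $C_\eps$ such that, for every $\beta\in(0,1/4]$, a randomized algorithm in the incidence-list model does the following with probability at least $1-\beta$.
\begin{enumerate}[label=(\alph*)]
\item It outputs $\hat\rho$ with $\rho/(1+\eps)\le\hat\rho\le\rho$, using at most $C_\eps\,(n/\lambda)\log(1/\beta)$ queries and time.
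\item It outputs $\hat\lambda$ with $\lambda/(1+\eps)\le\hat\lambda\le\lambda$ within the same number of queries. If $\lambda\ge6/\eps$, the same time bound holds as well.
\end{enumerate}
\end{theorem}

For fixed $\eps$, this matches the lower bound above in $n$, $\lambda$, and $\beta$ whenever $\log(1/\beta)\le\lambda$. There are two limitations. First, our $C_\eps$ is triply exponential in $1/\eps$, and we do not know whether a polynomial dependence is possible. Second, for $\lambda<6/\eps$, part (b) may read the whole graph and call an exact polynomial-time algorithm. In that range, part (a) and \eqref{eq:arb} still give $\hat\rho\le\lambda\le(1+\eps)\hat\rho+3/2$ within the stated time.

\subsection{Method}
\paragraph{The obstacle} The algorithms of~\cite{EMR,DGP} recursively simulate the peeling of low-degree vertices. Roughly speaking, such a recursion is affordable if the number of surviving vertices falls at least as fast as the cost of testing one of them grows. A large constant gap makes this possible. With a gap of $1+\eps$, a level may remove only an $\eps$ fraction of the survivors, while an accurate test takes about $1/\eps^2$ recursive samples. Peeling also loses a factor $2$, because it counts each edge at both endpoints.

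\paragraph{Walks in place of levels} In our process, each edge gives a total of about one unit of credit to its two endpoints. A vertex that lacks credit falls behind and eventually dies. The credits are linear in how far behind the endpoints are, so a random walk can simulate many levels at once. In a sparse graph, walks of duration $\ell$ shrink the set of survivors by a factor exponential in $\ell$, while the number of recursive calls is only polynomial in $\ell$. A large constant $\ell$ therefore pays for the sampling.

\paragraph{Learning where to walk} A walk can leave a dense subgraph and report that its starting vertex is doomed. We therefore repeat the process over several epochs. After each epoch, each endpoint of an edge adjusts a weight according to the credit it received on that edge. If the vertices of a set $S$ die in every epoch, a regret bound shows that $S$ is sparse. The number of epochs needed for this does not depend on $n$.

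\paragraph{Ideas from earlier work} From~\cite{DGP} we take the use of non-termination as evidence of density, and the idea of protecting a recursion by larger and larger batches of samples that run slower and slower. Tests of geometrically increasing cost that stop early appear in~\cite{KMNT}. Sharing edges between their endpoints is the dual of Charikar's linear program~\cite{Charikar}, to which multiplicative weights were applied in~\cite{BGM}. Our regret calculation adapts the standard one for updates of the form $1+\eta\pi$~\cite{CMS,AHK}. Alternating linear solves with reweighting is familiar from algorithms for maximum flow~\cite{CKMST}.

\paragraph{Roadmap} Section~\ref{sec:prelim} states the comparator that we need. Section~\ref{sec:warm} explains how a single edge is shared. Section~\ref{sec:main} presents and analyzes the algorithm.

\subsection{Other related work}
Eden, Levi, and Ron~\cite{ELR} test whether a graph is close to having small arboricity. Such a test may ignore a dense subgraph that holds a small fraction of the edges, whereas we must detect it. For bipartite matching, Cohen and Roghani~\cite{CR} give local algorithms with $\Delta^{O(1/\eps)}$ queries, where $\Delta$ bounds the degrees. Our bound does not involve the maximum degree.

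\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation} We write $N(v)$ for the set of neighbors of $v$, and $\tau\in(0,n]$ for a real threshold against which $\rho$ is compared. The minimum of the empty set is $\infty$.

\paragraph{Comparators} Theorem~\ref{thm:main} follows from the next statement by a search over thresholds. The factor $\rho/\tau$ in the error probability lets the search avoid a union bound over $\log n$ thresholds.

\begin{proposition}\label{prop:comp}
Let $J\ge100$ be an integer and $\delta=1/J$. There is a test that always halts within $O_J(n/\tau)$ time and queries, and has the following guarantees. If $\rho\le\tau$, it says NO with probability at most $\rho/(10\tau)$. If $\rho\ge(1+15\delta)\tau$, it says NO with probability at least $9/10$.
\end{proposition}

\paragraph{Sparse graphs} We use low density through the following standard inequality.
\begin{observation}\label{obs:min}
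If $\rho\le\tau$ and $x\in\mathbb R_{\ge0}^V$, then $\sum_{uv\in E}\min(x_u,x_v)\le\tau\sum_v x_v$.
\end{observation}
\begin{proof}
Integrate $|E(S_z)|\le\tau|S_z|$ over $z>0$, where $S_z=\{v:x_v\ge z\}$.
\end{proof}

\paragraph{Sampling} To draw objects \emph{at rate $r$} means to draw a Poisson$(r)$ number of independent copies. Objects drawn at the same rate for every neighbor of $v$ can be listed one at a time, in constant time each, using exponential gaps and uniformly random neighbor queries. If $X$ is a sum of terms in $[0,1]$ over a Poisson family, the Chernoff bounds give
\begin{equation}\label{eq:chernoff}
\Pr[X\le\E X/2]\le e^{-\E X/8},\qquad \Pr[X\ge z]\le2^{-z}\quad\text{for }z\ge8\,\E X .
\end{equation}
We also use Hoeffding's inequality: the average of $k$ independent variables in $[0,b]$ deviates from its mean by more than $z$ with probability at most $2e^{-2kz^2/b^2}$.

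\section{Warm up: Sharing a Single Edge}\label{sec:warm}
Fix $J$ and $\delta=1/J$. Suppose that the endpoints $v,u$ of an edge place \emph{weights} $p,q\in(0,1]$ on it. Suppose also that they have \emph{lags} $y,y'$, which measure how far behind they have fallen. The \emph{credit} of $v$ on this edge is
\[
\cred(p,q,y,y')=p\Big(\tfrac12+J\big(\ln(q/p)+y-y'\big)\Big).
\]
The endpoint that lags more receives more, and a credit can be negative. The first lemma says that no choice of weights creates credit out of nothing. We use it for sparse graphs.

\begin{lemma}\label{lem:edge}
For real $y,y'$, let $x=e^{-y}$ and $x'=e^{-y'}$. Then
\begin{enumerate}[label=(\roman*)]
\item $x\cred(p,q,y,y')+x'\cred(q,p,y',y)\le(1+\delta)\min(x,x')$, and
\item $x\cred(p,q,y,y')\le Jx'q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a=xp$ and $b=x'q$. Then $x\cred(p,q,y,y')=a/2+Ja\ln(b/a)\le a/2+J(b-a)\le Jb$, which is (ii). For (i), assume by symmetry that $a=zb$ with $z\ge1$. The left side equals $b\big(1+(z-1)(\frac12-J\ln z)\big)$. If $\ln z\ge\delta/2$, this is at most $b$. Otherwise $z-1\le\delta$, and it is at most $(1+\delta)b$. Finally, $b=\min(a,b)\le\min(x,x')$.
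\end{proof}

Now let the lags be nondecreasing sequences $(y_t)$ and $(y'_t)$ that start at $0$ and lie in $[0,L]$. If $y_t$ eventually equals $L$, the credit of $v$ per unit of weight, averaged over its descent, is
\begin{equation}\label{eq:raw}
\tilde\pi_{vu}=\frac12+J\ln\frac qp+J\sum_{t\ge1}\frac{y_t-y_{t-1}}L\,(y_t-y'_t).
\end{equation}
Define $\tilde\pi_{uv}$ symmetrically. The second lemma says that two dying endpoints together account for the whole edge. We use it for dense graphs.

\begin{lemma}\label{lem:share}
If both sequences eventually equal $L$, then $\tilde\pi_{vu}+\tilde\pi_{uv}\ge1$.
\end{lemma}
\begin{proof}
With $\Delta_t=y_t-y'_t$, the sum is $1+\frac JL\sum_t(\Delta_t-\Delta_{t-1})\Delta_t\ge1+\frac J{2L}\sum_t(\Delta_t^2-\Delta_{t-1}^2)=1$.
\end{proof}

\section{Main Result: A $(1+\eps)$-Approximation Algorithm}\label{sec:main}

\subsection{Algorithm}
\subsubsection{Outline}
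\paragraph{Parameters} All of the following depend only on $J$:
\begin{gather*}
\theta=1+3\delta,\qquad \ell=10^J,\qquad R=e^{\delta\ell}/4,\\
M_j=\ell^{6^j},\qquad F_j=M_j^2,\qquad L_j=M_j^5,\\
K=M_{J+1},\qquad \eta=K^{-3},\qquad T=K^5 .
\end{gather*}
For $J\ge100$ and $1\le j\le J$ they satisfy
\begin{equation}\label{eq:order}
J^{10}\le\ell,\qquad \ell^6\le M_j,\qquad M_jL_j=M_{j+1}\le K,\qquad K^{100}\le R\le e^{\ell}.
\end{equation}
The numerical inequalities below follow from \eqref{eq:order} with much room to spare.

\paragraph{Epochs, runs, and rounds} There are $T$ \emph{epochs}. Each consists of $J$ \emph{runs}, and each run proceeds in \emph{rounds} $t=0,1,2,\dots$. In run $j$ of an epoch, we write $M,F,L$ for $M_j,F_j,L_j$. Let $V'=\{v:\deg(v)>\tau\}$. We use two kinds of random objects.

A \emph{trajectory} of $v\in V'$ in a run consists of rounds $s$ and $d$, possibly infinite, and nondecreasing lags $y_t\in[0,L]$. It is \emph{asleep} in rounds $t\le s$, where $y_t=0$. It is \emph{active} in rounds $s<t<d$, where $y_t\le L-2F$. It is \emph{dead} in rounds $t\ge d$, with $y_d>L-2F$ and $y_t=L$ for $t>d$. We call $d\ge s+1$ its \emph{lifetime}. A trajectory of a vertex outside $V'$ is trivial and has lifetime $0$.

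A \emph{history} of an edge $vu$ in an epoch determines two weights $p_{vu},p_{uv}\in[0,1]$, and it also has a lifetime. In a run, the history is \emph{coupled} if $\min(p_{vu},p_{uv})\ge e^{-M}$. When we look at the edge from $v$, we abbreviate $p=p_{vu}$ and $q=p_{uv}$.

\emph{Whenever a trajectory or history is drawn, it is a fresh independent copy}, even if the same vertex or edge has been seen before. A copy is generated only as far as needed, and it remembers its random choices.

\paragraph{The test} Choose $n_0=\lceil3JRn/\tau\rceil$ independent uniform vertices. For each one that lies in $V'$, draw one trajectory in each of the $JT$ runs. Simulate these trajectories one after another. Say NO as soon as the sum of their values $R^d$ is certain to exceed $10e^{KT}n_0$. If they all die without this happening, say YES.

\subsubsection{Main Modules}
The first two modules refer to a fixed run. Round $t$ of a trajectory depends only on earlier rounds of this run and on earlier epochs, so the definitions are not circular.

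\begin{framed}
\noindent{\bf Trajectory of $v\in V'$.}

\smallskip\noindent\emph{Sleeping rule.} For every $k\ge1$, draw an independent family of \emph{witnesses}:
\begin{enumerate}[label=(\alph*)]
\item for each $u\in N(v)$, trajectories of $u$ in this run, at rate $ke^{-2L}/\tau$;
\item for each $u\in N(v)$, histories of $vu$ in this epoch, at rate $kR^2/\tau$;
\item for each run of an earlier epoch, trajectories of $v$ in that run, at rate $kR^2$.
\end{enumerate}
Let $X^k_t=\sum_w R^{\min(\life(w),t)-t}$, summed over the witnesses $w$ of family $k$. This is nonincreasing in $t$. The trajectory is asleep in round $t$ if $X^k_{t-k}\ge k\sqrt R$ for all $1\le k\le t$.

\smallskip\noindent\emph{Lag rule.} For every $k\ge1$, \emph{batch} $k$ consists of $kK^{12}$ independent probes from $v$. The same probes are used in all rounds. Suppose that $t>s$ and the trajectory is not dead in round $t-1$. For each $1\le k\le t-s$, evaluate batch $k$ at level $t-k$. Averaging the reports gives affine functions $\hat G^k_{t'}(y)$ for $0\le t'\le t-k$. Let $y_t$ be the smallest $y\in[y_{t-1},L]$ with
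\[
\hat G^k_{t'}(y)\le y-1/K\qquad\text{for all these $k$ and $t'$},
\]
and let $y_t=L$ if there is none. If $y_t>L-2F$, set $d=t$.
\end{framed}

\begin{framed}
\noindent{\bf Probe from $v$.}

\smallskip\noindent\emph{The walk.} The probe starts with an \emph{initial visit} to $v$ and lasts for an exponentially distributed time of mean $\ell$. While it is at a vertex $w$, histories of each edge $wu$ arrive as a Poisson process of intensity $J/\tau$. An arriving history is \emph{accepted} with probability $p_{wu}$, and then we draw a trajectory of $u$ in this run. If the history is coupled, the probe \emph{moves} to $u$ and starts a new visit, which carries that trajectory. Otherwise the current visit continues.

\smallskip\noindent\emph{Its value.} For a round $t$ and $y\in[0,L]$, follow the walk until its time is up or it starts a noninitial visit that is asleep or dead in round $t$. Over this part of the walk, set
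\[
Z_t(y)=\theta\cdot(\text{elapsed time})-\sum_{\text{moves }w\to u}\Big(\frac\delta2+\ln\frac{p_{uw}}{p_{wu}}\Big)-\delta\cdot(\text{hits})+(\text{final term}).
\]
A \emph{hit} is an accepted uncoupled history whose accompanying trajectory is asleep in round $t$. The final term is $y$ if the last visit is the initial one. Otherwise it is $0$, the lag of the last visit in round $t$, or $L-F$, according as that visit is asleep, active, or dead in round $t$.

\smallskip\noindent\emph{Evaluation at level $h$.} Generate the walk until its time is up or it starts a noninitial visit that is asleep in round $h$. Simulate each trajectory drawn up to round $h$, and report $Z_t(\cdot)$ for all $t\le h$. However, \emph{abort} and report the constant $K^2$ for all $t\le h$ as soon as one of the following happens:
\begin{itemize}
\item the elapsed time or the number of accepted histories exceeds $K$;
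\item the sum of $R^{\life}$ over the histories arriving during one visit reaches $R^{s'}$, where $s'$ is the last sleeping round of that visit. For the initial visit, $s'$ is that of the calling trajectory.
\end{itemize}
\end{framed}

\begin{framed}
\noindent{\bf History of $vu$ in epoch $i$.}

\smallskip\noindent If an endpoint lies outside $V'$, the weights and the lifetime are $0$, as are all the payoffs and seeds below. Otherwise, draw one trajectory of $v$ and one of $u$ in each run of epochs $1,\dots,i-1$. The lifetime is the largest value of $\min(d_v,d_u)$ over these runs, or $0$ if $i=1$. Both weights are $0$ in epoch $1$, and they are updated after each epoch as follows.

\smallskip\noindent\emph{Payoffs and seeds.} Consider run $j$. If $d_v=d_u=\infty$, both payoffs and both seeds are $0$. Otherwise:
\begin{itemize}
\item If the history is coupled, let $v$ be the endpoint that dies first, with ties broken by vertex number. The payoffs are $\pi^j_{vu}=\tilde\pi_{vu}$, as in \eqref{eq:raw}, and $\pi^j_{uv}=1-\tilde\pi_{vu}$.
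\item If it is uncoupled, then $\pi^j_{vu}=\one[d_v\le s_u]$ and $\pi^j_{uv}=\one[d_u\le s_v]$.
\item In both cases, the seeds are $\iota^j_{vu}=e^{-3L_j}\one[s_v<d_u]$ and $\iota^j_{uv}=e^{-3L_j}\one[s_u<d_v]$.
\end{itemize}
\emph{Update.} For each direction of the edge, let $\bar\pi=\frac1J\sum_j\pi^j-\delta$ and $\iota=\max_j\iota^j$, and set
\[
p\leftarrow\max\big\{\iota,\ \min\{1,\ p(1+\eta\bar\pi)\}\big\}.
\]
\end{framed}

We have $|\pi^j|\le\frac12+J(M_j+L_j)\le K/2$, and so $|\bar\pi|\le K$. The payoffs and seeds of a run are determined by its rounds up to $\min(d_v,d_u)+1$. Every report of a probe lies in $[-K^2,K^2]$, because $\theta K+K(1+M)+L\le K^2$.

\subsection{Discussion}
We briefly explain the purpose of each rule. The proofs do not rely on this discussion.

Round $t$ has a budget proportional to $R^t$. A vertex sleeps while it cannot afford to examine its edges, which witnesses (b) detect. It also sleeps while many of its neighbors are alive, which witnesses (a) detect. When it wakes, it can therefore give a constant seed to each surviving neighbor. This is why the number of epochs is constant. Witnesses (c) keep a vertex asleep forever once it has been found hard to kill.

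A coupled edge is shared as in Section~\ref{sec:warm}. An uncoupled edge is counted in full if one endpoint dies while the other sleeps. The remaining case is a \emph{collision}, in which the edge is not counted but both of its weights are seeded. These seeds are too small to couple the edge in run $j$, but they suffice for runs $j+1,\dots,J$. The $J$ scales thus ensure that collisions cost only about a $1/J$ fraction of the edge.

\subsection{Analysis}
For $v\in V'$ and a quantity $\varphi$ that depends on a neighbor $u$ and a history of $vu$, write
\[
\avg{\varphi}_v=\frac1\tau\sum_{u\in N(v)}\E[\varphi].
\]
Let $\chi$ indicate that the history is coupled. Terms multiplied by $\chi=0$ are taken to be zero. A vertex of $V'$ is \emph{persistent} in a run if $\Pr[d=\infty]>1/R$. It is \emph{regular} in epoch $i$ if it is not persistent in any run of an earlier epoch. We will prove by induction on the epoch that
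\begin{equation}\label{eq:inv}
\avg{p}_v\le2J\qquad\text{for every regular }v.
\end{equation}
This is trivial in epoch $1$. We assume it for the current epoch until Corollary~\ref{cor:inv} completes the induction.

\subsubsection{Guarantees of the Modules}
The results in this part hold in every graph.

\begin{lemma}\label{lem:cost}
A trajectory of epoch $i$ can always be simulated up to round $t$, or until it dies, within $R^{3i}R^{\min(d,t)}$ time and queries.
\end{lemma}
\begin{proof}
Let $P=R^{3i}$, and use induction on $i$ and then on $t$. For a history of epoch $i$, simulate each of its at most $JT$ pairs of trajectories in lockstep. This finds $\min(\life,t)$, and also the weights if $\life\le t$, at cost $O(JT\,R^{3i-3}R^{\min(\life,t)+1})\le PR^{\min(\life,t)}$.

Consider round $t\ge1$ of a trajectory. To test whether $X^k_{t-k}\ge k\sqrt R$, process the witnesses one at a time and stop when their sum reaches $k\sqrt R$. A witness costs $O(PR^{t-k})$ times its contribution to the sum, and this contribution is at most $1$. So this test costs $O(kPR^{t-k+1/2})$.

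A probe evaluated at level $h=t-k$ simulates at most $K$ trajectories up to round $h$. It examines histories only during visits with $s'\le h$, and it needs to simulate them only up to round $s'$. By the abort rule, they cost $O(PR^{s'})$ per visit. So batch $k$ costs $O(kK^{13}PR^{t-k})$, including the arithmetic.

Summing over $k$, round $t$ costs $O(PR^{t-1/2})\le PR^t/2$. Round $0$ costs $O(1)$. Summing over the rounds proves the lemma.
\end{proof}

Fix a run. For $v\in V'$, let $\mu_t(v)=\E[X^1_t]/\sqrt R$, which is nonincreasing in $t$. Define
\[
\sigma^-(v)=\min\{t:\mu_t(v)\le2\},\qquad \sigma^+(v)=\min\{t:\mu_t(v)\le1/8\}.
\]
If $v$ is not regular, witnesses (c) give $\mu_t(v)\ge\sqrt R$ for all $t$, and so $\sigma^-(v)=\infty$.

\begin{lemma}\label{lem:sleep}
We have $\Pr[s<\sigma^-]\le R^{-3}$. If $\sigma^-<\infty$, then $\E[\mu_s\one[s<\infty]]\le3$. If $\sigma^+<\infty$, then $\Pr[s\ge\sigma^++k]\le R^{-3k}$ for all $k\ge1$.
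\end{lemma}
\begin{proof}
If $s\le t$, then $X^k_t<k\sqrt R$ for some $k$. Since $\E X^k_t=k\sqrt R\mu_t$, the bound \eqref{eq:chernoff} gives $\Pr[s\le t]\le2e^{-z\sqrt R/8}$ whenever $\mu_t>z\ge2$. Taking $z=2$ and all $t<\sigma^-$ proves the first claim. If $\sigma^-<\infty$, taking the last $t$ with $\mu_t>z$ shows that $\Pr[s<\infty,\ \mu_s>z]\le2e^{-z\sqrt R/8}$. Integrating over $z\ge2$ proves the second claim. Finally, $s\ge\sigma^++k$ implies $X^k_{\sigma^+}\ge k\sqrt R$, which has probability at most $2^{-k\sqrt R}$.
\end{proof}

For the analysis, we \emph{truncate} a probe by ending it, with final term $0$, if it moves to an irregular vertex. For regular $v$, let $G_t(v,y)$ be the expectation of $Z_t(y)$ for the truncated probe from $v$. It is affine and nondecreasing in $y$. For regular $u$, let $g_t(u)$ be the expectation, over a trajectory of $u$, of
\[
0\ \text{ if asleep},\qquad G_t(u,y_t)\ \text{ if active},\qquad L-F\ \text{ if dead}\qquad\text{in round }t.
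\]
For irregular $u$, let $g_t(u)=0$. By \eqref{eq:inv}, a truncated probe accepts histories with intensity at most $2J^2$. So the terms of $Z_t$ other than the final one have expected absolute sum at most $\theta\ell+2J^2\ell(1+M)\le F$. Consequently,
\begin{equation}\label{eq:range}
G_t(v,y)\in[-F,L]\ \text{ for }0\le y\le L-2F,\qquad g_t(u)\in[-F,L].
\end{equation}
The \emph{total credit} of $v$ at lag $y\in\mathbb R$ is the following affine, nondecreasing function of $y$:
\[
c_t(v,y)=\avg{\chi\cred\big(p,q,y,g_t(u)\big)+(1-\chi)\,p\Pr[s_u\ge t]}_v .
\]

\begin{lemma}\label{lem:bellman}
For regular $v$,
\[
G_t(v,y)-y\;=\;\ell\,\big(\theta-c_t(v,G_t(v,y))\big)\;=\;\frac{\theta-c_t(v,y)}{1/\ell+J\avg{\chi p}_v}.
\]
\end{lemma}
\begin{proof}
Write $\Gamma=G_t(v,y)$. The time runs out with intensity $1/\ell$, and a history is accepted with intensity $J\avg p_v$. Conditioning on the first of these events gives
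\[
\Big(\frac1\ell+J\avg p_v\Big)\Gamma=\theta+\frac y\ell+J\avg{\chi p\Big(g_t(u)-\frac\delta2-\ln\frac qp\Big)+(1-\chi)p\big(\Gamma-\delta\Pr[s_u\ge t]\big)}_v .
\]
This rearranges to the first equality. The second follows because $c_t(v,\cdot)$ has slope $J\avg{\chi p}_v$.
\end{proof}

Call batch $k$ at a regular vertex $v$ \emph{accurate} if both of the following hold for all levels, all reported rounds $t$, and all $y\in[0,L]$:
\begin{itemize}
\item $\hat G^k_t(y)\ge G_t(v,y)-1/K$, whatever the value of $s$ in the calling trajectory;
\item $\hat G^k_t(y)\le G_t(v,y)+1/K$, provided that $s\ge\sigma^-(v)$.
\end{itemize}

\begin{lemma}\label{lem:accurate}
Batch $k$ is accurate with probability at least $1-R^{-3k}$.
\end{lemma}
\begin{proof}
Follow a truncated probe to its end, regardless of the states of its visits. Call it \emph{faulty} if one of the following holds.
\begin{enumerate}
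\item Its duration or its number of accepted histories exceeds $K$.
\item A noninitial visit, to some vertex $u$, has $s'<\sigma^-(u)$.
\item During a visit to some $u$ with $\sigma^-(u)<\infty$, the arriving histories satisfy
\[\textstyle\sum R^{\min(\life,\sigma^-(u))-\sigma^-(u)}\ge1.\]
\end{enumerate}
The first event has probability at most $e^{-K/\ell}+(1-\frac1{1+2J^2\ell})^K\le1/R$. By Lemma~\ref{lem:sleep}, the second occurs without the first with probability at most $KR^{-3}$. By witnesses (b) and the definition of $\sigma^-$, the sums in the third event grow in expectation by at most $2JR^{-3/2}$ per unit of time. So that event has probability at most $2J\ell R^{-3/2}$. In total, a probe is faulty with probability at most $3/R$.

Consider a probe that is not faulty. A visit to an irregular vertex sleeps forever, so truncation does not change its values. A visit with $\sigma^-(u)\le s'<\infty$ sees only lifetimes below $\sigma^-(u)$, and has $\sum R^{\life}<R^{\sigma^-(u)}\le R^{s'}$. Hence the probe reports $Z_t(y)$ if $s\ge\sigma^-(v)$. For other $s$, it reports either $Z_t(y)$ or $K^2\ge Z_t(y)$.

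Let $Z^\circ_t(y)=Z_t(y)\one[\text{not faulty}]$, and fix $y\in\{0,L\}$. We have $|Z^\circ_t|\le K^2$. A nonfaulty probe has at most $K$ trajectories, and each changes state at most twice. In rounds with no change of state, $Z_t$ changes only through the increase of a lag. So $t\mapsto Z^\circ_t$ has total variation at most $2K\cdot2K^2+KL$. It is therefore the difference of two nondecreasing sequences with values in $[0,K^4]$.

For each of these two sequences, split the rounds into at most $8K^5+1$ intervals on which its expectation varies by at most $1/(8K)$. Apply Hoeffding's inequality with deviation $1/(8K)$ at both ends of each interval, using the limit for an unbounded interval. Each application fails with probability at most $2e^{-kK^2/32}$. If none fails, monotonicity shows that the batch average of $Z^\circ_t(y)$ is within $1/(2K)$ of its expectation for all $t$. By affineness, this extends to all $y\in[0,L]$.

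Except with probability $2e^{-kK^4/2}$, at most a $K^{-4}$ fraction of the batch is faulty. The faulty probes then contribute at most $K^{-2}$ in absolute value to the average report. Finally, the duration and the number of accepted histories are dominated by exponential and geometric variables of means $\ell$ and $2J^2\ell$. So $\E Z_t^2\le K^4$, and Cauchy--Schwarz gives $|\E Z_t^\circ(y)-G_t(v,y)|\le K^2\sqrt{3/R}\le K^{-2}$. The errors add up to at most $1/K$, and the failure probabilities add up to at most $R^{-3k}$.
\end{proof}

\begin{corollary}\label{cor:lag}
Consider a trajectory of a regular vertex $v$ and a round $t$ with $s<t\le d$.
\begin{enumerate}[label=(\roman*)]
\item If $y_t<L$ and batch $k\le t-s$ is accurate, then $G_{t'}(v,y_t)\le y_t$ and $c_{t'}(v,y_t)\ge\theta$ for all $t'\le t-k$.
\item If $y_t>y_{t-1}$, $s\ge\sigma^-(v)$, and all batches are accurate, then $c_{t'}(v,y_t)\le\theta+\delta$ for some $t'<t$.
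\end{enumerate}
Moreover, for every $u\in V'$ and every round $t$,
\begin{enumerate}[label=(\roman*),start=3]
\item $g_t(u)\le\E[y_{t+1}(u)]+1/R$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), $y_t$ satisfies the constraints of the lag rule, so the claim follows from accuracy and Lemma~\ref{lem:bellman}. In (ii), some constraint is tight or violated at $y_t$. Thus $G_{t'}(v,y_t)\ge y_t-2/K$, and Lemma~\ref{lem:bellman} gives $c_{t'}(v,y_t)\le\theta+\frac2K(\frac1\ell+2J^2)\le\theta+\delta$.

Part (iii) is trivial for irregular $u$. Otherwise, compare the quantity that defines $g_t(u)$ with $y_{t+1}$. For a sleeping trajectory it is $0$, and for a dead one it is $L-F\le y_{t+1}$. For an active trajectory with batch $1$ accurate, either $y_{t+1}=L\ge G_t(u,y_t)$, or (i) gives $G_t(u,y_t)\le G_t(u,y_{t+1})\le y_{t+1}$. An inaccurate batch $1$ contributes at most $LR^{-3}$.
\end{proof}

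The next lemma says that a vertex that usually dies receives little payoff.

\begin{lemma}\label{lem:income}
If $v$ is regular and is not persistent in run $j$ of the current epoch, then
\[
\avg{p\,\pi^j_{vu}}_v\le1+7\delta\qquad\text{and}\qquad\avg{\iota^j_{vu}}_v\le\delta^2\eta .
\]
\end{lemma}
\begin{proof}
The two trajectories that determine a payoff are independent of each other and of the current weights. Also, the trajectory of $v$ has the same law on every edge. By linearity of expectation, we may use one trajectory of $v$ for all its edges, and condition on it.

With probability at least $1-2/R$, we have $s\ge\sigma^-(v)$, $d<\infty$, and all batches are accurate. Assume this. Let $\omega_t=(y_t-y_{t-1})/L$. These numbers sum to $1$ and vanish outside $s<t\le d+1$. Define
\[
C_t=\avg{\chi\cred\big(p,q,y_t,\E[y_t(u)]\big)+(1-\chi)\,p\Pr[s_u\ge d]}_v .
\]
On a coupled history, $\pi^j_{vu}\le\tilde\pi_{vu}$ by Lemma~\ref{lem:share}. So the conditional value of $\langle p\pi^j_{vu}\rangle_v$ is at most $\sum_t\omega_tC_t$.

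Let $t\le d$ have $\omega_t>0$, and take $t'<t$ from Corollary~\ref{cor:lag}(ii). Part (iii) gives $g_{t'}(u)\le\E[y_t(u)]+1/R$, and we also have $\Pr[s_u\ge d]\le\Pr[s_u\ge t']$. Hence
\[
C_t\le c_{t'}(v,y_t)+2J^2/R\le\theta+2\delta .
\]
This applies in particular to $t=d$. In the last step the lag grows by at most $2F$, so $\omega_{d+1}\le2F/L$ and $C_{d+1}\le C_d+4J^2F$. Therefore $\sum_t\omega_tC_t\le\theta+2\delta+8J^2F^2/L\le\theta+3\delta$. The excluded trajectories contribute at most $(2/R)\cdot2JK\le\delta$. This proves the first bound.

For the second, Lemma~\ref{lem:sleep} shows that $\sigma^-(v)<\infty$, since otherwise $v$ would be persistent. Given a finite $s$, witnesses (a) show that $\frac1\tau\sum_{u\in N(v)}\Pr[d_u>s]\le e^{2L}\sqrt R\,\mu_s$. By Lemma~\ref{lem:sleep}, $\langle\iota^j_{vu}\rangle_v\le3\sqrt R\,e^{-L}\le\delta^2\eta$.
\end{proof}

\begin{corollary}\label{cor:inv}
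Inequality \eqref{eq:inv} holds in every epoch.
\end{corollary}
\begin{proof}
The updated weight $p'$ satisfies
\begin{equation}\label{eq:update}
p'\le p+\eta p\bar\pi+\iota .
\end{equation}
If $v$ is regular in the next epoch, Lemma~\ref{lem:income} applies to all $J$ runs of this one. So $\avg{p'}_v\le(1-\delta\eta)\avg p_v+\eta(1+8\delta)\le2J$.
\end{proof}

\subsubsection{Low-Density Case}
Suppose that $\rho\le\tau$. Fix a run, and assume that every vertex of $V'$ is regular in its epoch. Lemma~\ref{lem:low} will justify this assumption by induction.

We compare trajectories with deterministic \emph{ideal lags}. Let $Y_t(v)=0$ for $t\le\sigma^+(v)$. For $t>\sigma^+(v)$, let
\[
Y_t(v)=\min\{y\ge0:\ c_{t'}(v,y)\ge\theta\text{ for all }t'<t\}.
\]
These are nondecreasing in $t$. Define
\[
D(v)=\min\{t:Y_t(v)>L-2F\},\qquad A_t=\{v\in V':\sigma^+(v)\ge t\},\qquad \Phi_t=\sum_{v\in V':\,D(v)>t}e^{-Y_t(v)}.
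\]

\begin{lemma}\label{lem:ideal}
For every $v\in V'$ and every integer $H\ge1$, we have $\E[R^{\min(d_v,H)}]\le2R^{\min(D(v),H)}$.
\end{lemma}
\begin{proof}
We may assume that $D=D(v)$ is finite, and then $\sigma^+<D$. With probability at least $1-2R^{-3k}$, we have $s<\sigma^++k$ and batch $k$ is accurate. In that case, $t=D+2k-2$ satisfies $k\le t-s$ and $t-k\ge D-1$. If the trajectory were active in round $t$, Corollary~\ref{cor:lag}(i) would give $y_t\ge Y_D(v)>L-2F$, which is impossible. So $\Pr[d>D+2k-2]\le2R^{-3k}$. The claim follows since $1+\sum_{k\ge1}2R^{2k}R^{-3k}\le2$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every round $t$, we have $\Phi_{t+1}\le\Phi_t/(2R)+e^{2F}|A_t|$.
\end{lemma}
\begin{proof}
Let $U$ be the set of $v\in V'\setminus A_t$ with $D(v)>t$ and $G_t(v,Y_t(v))<L-F$. For $v\in V'$, set
\[
z_v=\begin{cases}G_t(v,Y_t(v))&\text{if }v\in U,\\-F&\text{if }v\in A_t,\\L-F&\text{otherwise,}\end{cases}\qquad\qquad x_v=e^{-z_v}\le e^F .
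\]

\paragraph{Part I: the credit of one vertex} We claim that $g_t(u)\ge z_u-2LR^{-3}$ for all $u\in V'$. For $u\in A_t$ this follows from \eqref{eq:range}. For $u\notin A_t$, with probability at least $1-2R^{-3}$ the trajectory is not asleep in round $t$ and batch $1$ is accurate. If it is then dead, it contributes $L-F\ge z_u$ to $g_t(u)$. If it is active, Corollary~\ref{cor:lag}(i) gives $y_t\ge Y_t(u)$. So $D(u)>t$, and it contributes $G_t(u,y_t)\ge G_t(u,Y_t(u))\ge z_u$. Any other trajectory contributes at least $-F\ge z_u-L$. This proves the claim.

We also have $\Pr[s_u\ge t]\le R^{-3}$ for $u\in V'\setminus A_t$. Hence, for $v\in U$,
\[
c_t(v,z_v)\le\tilde c_v+\delta,\qquad\text{where}\quad\tilde c_v=\avg{\chi\cred(p,q,z_v,z_u)+(1-\chi)\,p\,\one[u\in A_t]}_v .
\]
The first equality of Lemma~\ref{lem:bellman} now gives
\begin{equation}\label{eq:onevertex}
(Y_t(v)-z_v)/\ell\le\tilde c_v-1-2\delta\qquad\text{for }v\in U.
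\end{equation}

\paragraph{Part II: summing the credits} We bound $\sum_{v\in U}x_v\tilde c_v$ edge by edge, using that a history has the same law from both of its ends. A coupled history inside $U$ contributes at most $(1+\delta)\min(x_u,x_v)/\tau$, by Lemma~\ref{lem:edge}(i). An uncoupled history from $v\in U$ to $u\in A_t$ contributes at most $x_v/\tau=\min(x_u,x_v)/\tau$. By Observation~\ref{obs:min}, these two kinds contribute at most $(1+\delta)(\sum_Ux_v+e^F|A_t|)$ in total.

For coupled histories that leave $U$, we use Lemma~\ref{lem:edge}(ii). Those that go to $A_t$ contribute at most $2J^2e^F|A_t|$, by \eqref{eq:inv} at the endpoint in $A_t$. The others contribute at most $2J^2e^{M+F-L}|U|$, by $q\le e^Mp$ and \eqref{eq:inv} at the endpoint in $U$. Note that $|U|\le e^{L-2F}\Phi_t$. Multiplying \eqref{eq:onevertex} by $\ell x_v$ and summing, we get
\[
\sum_{v\in U}x_v\big(Y_t(v)-z_v+\delta\ell\big)\le3J^2\ell e^F|A_t|+2J^2\ell e^{M-F}\Phi_t .
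\]
With $w_v=e^{-\delta\ell-Y_t(v)}$, the summand on the left is $x_v\ln(x_v/w_v)\ge x_v-w_v$. Since $2J^2\ell e^{M-F}\le e^{-\delta\ell}=1/(4R)$, it follows that
\[
\sum_{v\in U}x_v\le\Phi_t/(2R)+3J^2\ell e^F|A_t| .
\]

\paragraph{Part III: the next round} Let $v\in V'\setminus A_t$ have $D(v)>t+1$. Then $c_t(v,Y_{t+1}(v))\ge\theta$, so Lemma~\ref{lem:bellman} gives
\[
G_t(v,Y_t(v))\le G_t(v,Y_{t+1}(v))\le Y_{t+1}(v)\le L-2F .
\]
Thus $v\in U$ and $e^{-Y_{t+1}(v)}\le x_v$. Hence $\Phi_{t+1}\le|A_t|+\sum_Ux_v$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:low}
If $\rho\le\tau$, the sum of $\E[R^{d_v}]$ over all $v\in V'$ and all $JT$ runs is at most $e^{KT}m/\tau$.
\end{lemma}
\begin{proof}
Let $B_i$ be $m/\tau$ plus this sum restricted to the epochs before $i$. We show that $B_{i+1}\le e^KB_i$. By induction $B_i$ is finite, so all vertices of $V'$ are indeed regular in epoch $i$.

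Fix a run of epoch $i$ and an integer $H\ge1$. For $v\in V'$, let $h_v=\min(\sigma^+(v),H)$ and $x_v=2R^{\min(D(v),H)}$. Let $Q=\sum_{v\in V'}R^{h_v}$. We have $\Phi_0=|V'|\le Q$ and $\sum_{t<H}R^t|A_t|\le2Q$. Summing Lemma~\ref{lem:decay} gives $\sum_{t<H}R^t\Phi_t\le6Re^{2F}Q$. At most $e^{L-2F}\Phi_t$ vertices have $D(v)>t$, so
\begin{equation}\label{eq:xsum}
\sum_{v\in V'}x_v\le2Re^{L-2F}\sum_{t<H}R^t\Phi_t\le12R^2e^LQ .
\end{equation}

It remains to bound $Q$. The vertices with $h_v=0$ contribute at most $|V'|\le2m/\tau\le2B_i$. If $h_v\ge1$, then $\mu_{h_v-1}(v)>1/8$. This says that
\[
R^{h_v}\le8\sqrt R\;\E\sum_wR^{\min(\life(w),\,h_v-1)},
\]
where $w$ ranges over the first family of witnesses of $v$. We sum the expectation over $v$, one type of witness at a time.
\begin{enumerate}[label=(\alph*)]
\item A trajectory of $u\in V'$ contributes at most $\min(x_u,x_v)$ in expectation, by Lemma~\ref{lem:ideal}. A trivial trajectory contributes $1$. By Observation~\ref{obs:min} and \eqref{eq:xsum}, the total is at most $e^{-2L}(2\sum_vx_v+2m/\tau)\le24R^2e^{-L}Q+2B_i$.
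\item A history inside $V'$ has $R^{\life}\le1+\sum\min(R^{d_u},R^{d_v})$, summed over the runs of earlier epochs. Any other history has $R^{\life}=1$. By Observation~\ref{obs:min}, the total is at most $2R^2B_i$.
\item These witnesses contribute at most $R^2B_i$.
\end{enumerate}
Since $8\sqrt R\cdot24R^2e^{-L}\le1/2$ and $Q$ is finite, we obtain $Q\le R^3B_i$. Now apply Lemma~\ref{lem:ideal} and \eqref{eq:xsum}, and let $H\to\infty$. This gives $\sum_v\E[R^{d_v}]\le12R^5e^LB_i$. Summing over the $J$ runs yields $B_{i+1}\le e^KB_i$.
\end{proof}

\subsubsection{High-Density Case}
We now show that a dense subgraph contains many persistent vertices. Follow one history of an edge through all $T$ epochs. For each direction, let $I_{vu}$ be the sum over the epochs of $p_{vu}\bar\pi_{vu}$.

\begin{lemma}\label{lem:regret}
If $u,v\in V'$ are adjacent and neither is persistent in any run, then $\E[I_{vu}+I_{uv}]\ge(1-4\delta)T$.
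\end{lemma}
\begin{proof}
Consider one direction. Call an epoch a \emph{boost} if $\iota>0$ and $\iota\ge4p$, and let $b$ be the number of boosts. We first show that, for every outcome,
\begin{equation}\label{eq:regret}
\sum_{\text{epochs}}p\bar\pi\ \ge\ \sum_{\text{epochs}}\bar\pi+b-3K^4 .
\end{equation}
Up to and including the first epoch with $\iota>0$, we have $p=0$, and the history is uncoupled. A payoff of $1$ then comes with a positive seed, because $d_v\le s_u$ implies $s_v<d_u$. So $\bar\pi<0$ before that epoch. The epoch itself adds at most $2$ to $\sum\bar\pi+b$.

Afterwards $p>0$, and we use the potential $\psi(p)=\ln p-p$. It increases on $(0,1]$ and has its maximum at $1$. Since $|\eta\bar\pi|\le1/2$,
\[
\psi\big(p(1+\eta\bar\pi)\big)-\psi(p)\ge\eta(\bar\pi-p\bar\pi)-\eta^2K^2 .
\]
Capping at $1$ and raising to $\iota$ do not decrease $\psi$. In a boost, we have $p(1+\eta\bar\pi)\le\iota/2$, so raising to $\iota$ increases $\psi$ by at least $\ln2-\iota\ge\eta$. The total increase of $\psi$ is at most $\psi(1)-\psi(e^{-3L_J})\le K$. Over these epochs, $\sum(\bar\pi-p\bar\pi)$ plus the number of boosts is therefore at most $\eta K^2T+K/\eta=2K^4$. This proves \eqref{eq:regret}.

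Now consider both directions in one epoch. In each run, the two payoffs sum to $1$, except in two cases where both are $0$. The first is an \emph{infinite} run, where $d_u=d_v=\infty$. The second is a \emph{collision}, where the history is uncoupled, $s_v<d_u$, and $s_u<d_v$, and the run is not infinite.

Suppose that runs $j<j'$ are both collisions. Run $j$ gives both directions a seed $e^{-3L_j}$. The history is uncoupled in run $j'$, so one of its weights is below $e^{-M_{j+1}}\le e^{-3L_j}/4$. Hence one direction has a boost. Whether there are at least two collisions or at most one, we conclude that in each epoch
\[
\bar\pi_{vu}+\bar\pi_{uv}+(\text{number of boosts})\ \ge\ 1-3\delta-\delta\cdot(\text{number of infinite runs}).
\]
Each run is infinite with probability at most $1/R$. With \eqref{eq:regret}, this gives $\E[I_{vu}+I_{uv}]\ge(1-3\delta-1/R)T-6K^4\ge(1-4\delta)T$.
\end{proof}

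\begin{lemma}\label{lem:sparse}
If no vertex of $S\subseteq V'$ is persistent in any run, then $|E(S)|\le(1+13\delta)\tau|S|$.
\end{lemma}
\begin{proof}
Let $v\in S$. Lemma~\ref{lem:income} gives $\sum_{u\in N(v)}\E[I_{vu}]\le(1+7\delta)\tau T$. Weights start at $0$ and stay nonnegative, so summing \eqref{eq:update} shows that $I_{vu}\ge-\eta^{-1}\sum_{\text{epochs}}\iota_{vu}$. The bound on seeds in Lemma~\ref{lem:income} then gives $\sum_{u\in N(v)\setminus S}\E[I_{vu}]\ge-\delta\tau T$. Hence $\sum_{u\in N(v)\cap S}\E[I_{vu}]\le(1+8\delta)\tau T$. Summing over $v\in S$ and applying Lemma~\ref{lem:regret}, we get $(1-4\delta)|E(S)|\le(1+8\delta)\tau|S|$. The claim follows since $\delta\le1/100$.
\end{proof}

\begin{corollary}\label{cor:high}
If $\rho\ge(1+15\delta)\tau$, then more than $\delta\tau$ vertices are persistent in some run.
\end{corollary}
\begin{proof}
Let $S^*$ have density $\rho$. Each of its vertices has at least $\rho$ neighbors in $S^*$, since otherwise deleting it would increase the density. So $S^*\subseteq V'$. Let $S$ be $S^*$ without its persistent vertices. If there are at most $\delta\tau$ of those, then $|E(S)|\ge(\rho-\delta\tau)|S^*|\ge(1+14\delta)\tau|S^*|$. This contradicts Lemma~\ref{lem:sparse}.
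\end{proof}

\subsubsection{Wrap Up}
\begin{proof}[Proof of Proposition~\ref{prop:comp}]
By Lemma~\ref{lem:cost}, the test always halts within $O(R^{3T+1}e^{KT}n_0)=e^{O(K^6)}\,n/\tau$ time and queries.

If $\rho\le\tau$, Lemma~\ref{lem:low} bounds the expected sum of the values $R^d$ by $e^{KT}n_0\,m/(n\tau)\le e^{KT}n_0\,\rho/\tau$. By Markov's inequality, the test says NO with probability at most $\rho/(10\tau)$.

If $\rho\ge(1+15\delta)\tau$, then by Corollary~\ref{cor:high} each sampled vertex yields a trajectory with $d=\infty$ with probability at least $\delta\tau/(nR)$. So the test says NO with probability at least $1-e^{-3}\ge9/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $J=\max\{100,\lceil60/\eps\rceil\}$ and $a=1+15\delta$, so that $a^2\le1+\eps$. For $i=0,1,2,\dots$, run the test $k$ times with threshold $\tau_i=n/a^i$, where $k\ge3$ is odd. Output the first threshold at which the majority says NO.

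At a threshold $\tau_i\ge\rho$, the majority says NO with probability at most $(0.4\rho/\tau_i)^{k/2}\le0.4^{k/2}\rho/\tau_i$. These probabilities sum to at most $J\cdot0.4^{k/2}$. At the first threshold with $a\tau_i\le\rho$, the majority says YES with probability at most $0.4^{k/2}$. Choose $k=O(\log(J/\beta))$ so that $(J+1)\,0.4^{k/2}\le\beta$. Then, with probability at least $1-\beta$, the output lies in $[\rho/a^2,\rho]$. In that event, the costs form a geometric series with sum $O_J(kn/\rho)$, and $n/\rho\le4n/\lambda$ by \eqref{eq:arb}. Since $K=2^{2^{O(J)}}$, the constant is triply exponential in $1/\eps$.

(b) Run (a) with $\eps/3$, and suppose that it succeeds. If $\hat\rho\ge3/\eps$, output $\hat\lambda=\hat\rho$. By \eqref{eq:arb}, we have $\hat\rho\le\lambda\le(1+\eps/3)\hat\rho+3/2\le(1+\eps)\hat\rho$. This case always occurs when $\lambda\ge6/\eps$. Otherwise $\lambda<6/\eps$. We then read the whole graph with $O(n/\eps)=O(\eps^{-2}n/\lambda)$ queries and compute $\lambda$ exactly~\cite{Gabow}.
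\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 2012.
\bibitem{BGM} B.~Bahmani, A.~Goel, and K.~Munagala. Efficient primal-dual graph algorithms for MapReduce. \emph{WAW}, 2014.
\bibitem{BHNT} S.~Bhattacharya, M.~Henzinger, D.~Nanongkai, and C.~E. Tsourakakis. Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams. \emph{STOC}, 2015.
\bibitem{CMS} N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz. Improved second-order bounds for prediction with expert advice. \emph{Machine Learning}, 2007.
\bibitem{Charikar} M.~Charikar. Greedy approximation algorithms for finding dense components in a graph. \emph{APPROX}, 2000.
\bibitem{CKMST} P.~Christiano, J.~A. Kelner, A.~Madry, D.~A. Spielman, and S.-H. Teng. Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs. \emph{STOC}, 2011.
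\bibitem{CR} E.~Cohen and M.~Roghani. Optimal LCA and sublinear estimation for bipartite matching in $\Delta^{O(1/\eps)}$ queries. arXiv:2611.06024, 2026.
\bibitem{DGP} J.~Dai, M.~Ghaffari, and J.~Portmann. Constant approximation of arboricity in near-optimal sublinear time. arXiv:2512.18416, 2025.
\bibitem{ELR} T.~Eden, R.~Levi, and D.~Ron. Testing bounded arboricity. \emph{ACM Transactions on Algorithms}, 2020.
\bibitem{EMR} T.~Eden, S.~Mossel, and D.~Ron. Approximating the arboricity in sublinear time. \emph{SODA}, 2022.
\bibitem{Gabow} H.~N. Gabow. Algorithms for graphic polymatroids and parametric $\bar s$-sets. \emph{Journal of Algorithms}, 1998.
\bibitem{GT} E.~Grigorescu and M.~Taziki. A linear-time approximation scheme for the densest subgraph problem. arXiv:2608.11094, 2026.
\bibitem{KMNT} M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard, and J.~Tardos. Space efficient approximation to maximum matching size from uniform edge samples. \emph{SODA}, 2020.
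\bibitem{MTVV} A.~McGregor, D.~Tench, S.~Vorotnikova, and H.~T. Vu. Densest subgraph in dynamic graph streams. \emph{MFCS}, 2015.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests. \emph{Journal of the London Mathematical Society}, 1964.
\end{thebibliography}

\end{document}
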